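\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\dsp}{\mathrm{dsp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
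\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Sharp exponents for directed cuts in acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every digraph with $m$ edges has a directed cut of size at least $m/4$. We call the amount by which a largest directed cut exceeds $m/4$ the \emph{directed surplus}. In 2007, Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott showed that the least directed surplus of an acyclic digraph with $m$ edges is $\Omega(m^{3/5})$ and $O(m^{4/5})$, and asked for the correct exponent. We answer their question.
\begin{enumerate}[label=\rm{(\roman*)}]
\item The exponent is $5/7$. Every acyclic digraph with $m$ edges has directed surplus $\Omega\big(m^{5/7}/(\log m)^{6/7}\big)$, and there are examples with directed surplus $O(m^{5/7})$.
\item When parallel edges are allowed, the exponent is $3/5$. This closes the gap between $3/5$ and $3/4$ left by Ai, Gerke, Gutin, Yeo and Zhou.
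\end{enumerate}
The lower bound in (i) is proved with the semidefinite programming method for MaxCut. Its main new ingredient is an inequality for graphs without very negative eigenvalues.
\end{abstract}

\section{Introduction}

A \emph{directed cut} of a digraph $D$ consists of all edges going from a set of vertices to its complement. Finding a largest directed cut is the directed analogue of the MaxCut problem. As in the undirected case, the basic extremal question is how much better one can always do than by choosing the set at random.

In an undirected graph $G$ with $m$ edges, a random cut has expected size $m/2$. The \emph{surplus} $\sp(G)$ is the size of a largest cut minus $m/2$. Edwards~\cite{Edw} proved that $\sp(G)=\Omega(\sqrt m)$, which is tight for complete graphs. Much larger surplus is forced by structural restrictions. For example, Alon~\cite{Alon} showed that the least surplus of a triangle-free graph is $\Theta(m^{4/5})$, and Glock, Janzer and Sudakov~\cite{GJS} found the correct order for every forbidden odd cycle.

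In a digraph $D$ with $m$ edges, a random directed cut has expected size $m/4$. Accordingly, we define the \emph{directed surplus} $\dsp(D)$ as the size of a largest directed cut minus $m/4$. Over all digraphs, its minimum again has order $\sqrt m$, as regular tournaments show. What makes these examples work is that each cut is crossed equally often in both directions. An acyclic digraph is never balanced in this way, so one expects it to have a considerably larger directed cut.

\subsection{Simple digraphs}

Let $\dsp(m)$ be the minimum of $\dsp(D)$ over all acyclic digraphs with $m$ edges and no parallel edges. This function was studied by Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott~\cite{ABGLS}, who proved that
\[
\Omega(m^{3/5})\le \dsp(m)\le O(m^{4/5}).
\]
Thus acyclicity does not improve the constant $1/4$, but it does increase the second term by a power of $m$. They asked what the right exponent is. The problem was taken up again by Ai, Gerke, Gutin, Yeo and Zhou~\cite{AGGYZ}, but to our knowledge neither bound has been improved. We show that the truth lies strictly between the two.

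\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that for all $m\ge 2$,
\[
\frac{c\,m^{5/7}}{(\log m)^{6/7}}\le \dsp(m)\le C\,m^{5/7}.
\]
\end{theorem}

This determines the exponent, and leaves only a logarithmic factor undecided. The examples for the upper bound are explicit orientations of line graphs.

\subsection{Parallel edges}

The paper~\cite{AGGYZ} considers the same question for acyclic digraphs with total edge weight $m$ in which each edge has weight at least $1$. This class includes multidigraphs. It is shown there that the lower bound $\Omega(m^{3/5})$ remains valid, and that there are acyclic multidigraphs with directed surplus $O(m^{3/4})$. We prove that in this setting the lower bound has the right exponent.

\begin{theorem}\label{thm:multi}
For infinitely many $m$, there is an acyclic multidigraph with $m$ edges and directed surplus $O(m^{3/5}\log^3 m)$.
\end{theorem}

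In particular, any proof of the lower bound in Theorem~\ref{thm:main} has to use the absence of parallel edges.

\subsection{Nearly balanced digraphs}

The \emph{imbalance} of a digraph $D$ is $I(D)=\sum_v|d^+(v)-d^-(v)|$. If it is large, then a biased random set gives a large directed cut. The difficulty is to show that if $D$ is acyclic and $I(D)$ is small, then the underlying undirected graph has large surplus. We prove this for the semidefinite relaxation
\[
\sp^*(G)=\max\Big\{-\frac12\sum_{uv\in E(G)}\ip{\vx^u}{\vx^v}\;:\;\vx^v\text{ is a unit vector for each }v\in V(G)\Big\}.
\]

\begin{theorem}\label{thm:balanced}
Let $D$ be an acyclic digraph with $m$ edges, no parallel edges, imbalance $I$ and underlying graph $G$. Then
\[
m=O\big(I+I^{1/3}\,\sp^*(G)\big).
\]
\end{theorem}

The exponent $1/3$ is best possible, as we will see in Section~\ref{sec:construction}.

Our approach shares its use of semidefinite programming with the work of Glock, Janzer and Sudakov~\cite{GJS} on $H$-free graphs, which builds on that of Carlson, Kolla, Li, Mani, Sudakov and Trevisan~\cite{CKLMST}. They pass to a well-behaved induced subgraph and assign vectors to its vertices, designed so that the sum of inner products splits into a gain and a smaller loss. Random rounding then produces a cut. In~\cite{GJS} the vectors are read off from neighbourhoods, and the loss is controlled by the forbidden subgraph. We have no forbidden subgraph, and our extremal examples are full of large cliques. We build our vectors from an optimal solution of the dual semidefinite program, in such a way that the loss comes only from diagonal terms.

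For this we use tensor products and the fact that an adjacency matrix equals its entrywise square. This idea underlies the classical Krein conditions. It was brought to extremal problems on cuts by R\"aty, Sudakov and Tomon~\cite{RST} and by Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}; see~\cite{JTY,Yip} for recent developments. A central result of this line of work is that dense graphs with small surplus are close to disjoint unions of cliques. The graphs relevant here are sparse and far from such unions, and we need a different conclusion, namely Lemma~\ref{lem:smooth}.

\medskip
\noindent{\bf Notation:}
From now on, graphs and digraphs have no loops or parallel edges, whereas multidigraphs may have parallel edges. Undirected notions applied to a digraph refer to its underlying graph. In particular, $A$ is the symmetric adjacency matrix, $d(v)=d^+(v)+d^-(v)$ is the degree of $v$, and $d_S(v)$ is the number of neighbours of $v$ in $S$. We write $e(S)$ for the number of edges inside $S$, $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$, and $\vol(S)=\sum_{v\in S}d(v)$. The vector $b$ is defined by $b_v=d^+(v)-d^-(v)$. For numbers $\lambda_v$ indexed by vertices, $\lambda(S)=\sum_{v\in S}\lambda_v$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or tensor and the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. All implicit constants are absolute.

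\medskip
Section~\ref{sec:ideas} collects the basic tools, illustrates them on the known exponent $3/5$, and gives the construction for Theorem~\ref{thm:main}. Theorem~\ref{thm:balanced} and the lower bound in Theorem~\ref{thm:main} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:multi} in Section~\ref{sec:multi}.

\section{Main tools and first bounds}\label{sec:ideas}

\subsection{Preliminaries}

Let $D$ be a multidigraph with vertex set $V$ and $m$ edges, and let $x\in\{-1,1\}^V$. An edge from $u$ to $v$ leaves the set $\{w:x_w=1\}$ exactly when $(1+x_u)(1-x_v)/4=1$. Summing over the edges gives
\begin{equation}\label{eq:formula}
4\,\dsp(D)=\max_{x\in\{-1,1\}^V}\Big(\ip{b}{x}-\frac12x^{T}Ax\Big).
\end{equation}
Each of the two terms provides a lower bound.

\begin{lemma}\label{lem:two bounds}
If $D$ is a multidigraph with $m\ge1$ edges, imbalance $I$ and underlying multigraph $G$, then $\dsp(D)\ge \sp(G)/2$ and $\dsp(D)\ge I^2/(16m)$.
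\end{lemma}

\begin{proof}
A cut of $G$ is the union of two directed cuts of $D$, which gives the first bound. For the second, put $t=I/(2m)\le1$ and choose the $x_v\in\{-1,1\}$ independently, with mean $t\,\sgn(b_v)$. The expression maximized in~\eqref{eq:formula} has expectation at least $tI-t^2m=I^2/(4m)$.
\end{proof}

The vertices of an acyclic multidigraph can be ordered so that all edges go forwards. We always fix such an order, and use the induced order on subdigraphs. Acyclicity enters our lower bounds only through the next observation.

\begin{lemma}\label{lem:width}
In an acyclic multidigraph with imbalance $I$, every initial segment $S$ satisfies $e(S,V\setminus S)\le I/2$, and every vertex has degree at most $I$.
\end{lemma}

\begin{proof}
No edge enters $S$, so $e(S,V\setminus S)=\sum_{v\in S}b_v$. This is at most $I/2$ because $\sum_{v\in V}b_v=0$. Applying this to the segments ending just before $v$ and at $v$ gives $d^-(v),d^+(v)\le I/2$.
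\end{proof}

\subsection{Semidefinite programming}

Suppose that a non-zero vector $\vx^v$ is assigned to each vertex of a multigraph $G$. Splitting the vectors by a random hyperplane, as Goemans and Williamson~\cite{GW} did, shows that
\begin{equation}\label{eq:arcsin}
\sp(G)\ge-\frac1\pi\sum_{uv\in E(G)}\arcsin\frac{\ip{\vx^u}{\vx^v}}{\|\vx^u\|\|\vx^v\|}.
\end{equation}
This is the form in which the method is used in~\cite{GJS}. If some inner products are large and positive, then a different rounding is needed. Charikar and Wirth~\cite{CW} proved that for every real $n\times n$ matrix $(a_{uv})$ with zero diagonal, the maximum of $\sum a_{uv}\ip{\vx^u}{\vx^v}$ over unit vectors is at most $O(\log n)$ times the maximum of $\sum a_{uv}x_ux_v$ over $x\in\{-1,1\}^n$. Applying this to $-A$, after deleting isolated vertices, gives the following.

\begin{lemma}[\cite{CW}]\label{lem:rounding}
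Every graph $G$ with $m\ge2$ edges satisfies $\sp^*(G)=O(\sp(G)\log m)$.
\end{lemma}

We also need the dual description of $\sp^*(G)$.

\begin{lemma}\label{lem:dual}
For every graph $G$ there are numbers $\lambda_v\ge0$ such that $A+\diag(\lambda)$ is positive semidefinite and $\lambda(V(G))=4\,\sp^*(G)$.
\end{lemma}

\begin{proof}
By definition, $4\,\sp^*(G)$ is the maximum of $-\mathrm{tr}(AX)$ over positive semidefinite matrices $X$ with unit diagonal. This program is bounded and has the strictly feasible point $X=\Id$. By strong duality, its value is the minimum of $\sum_v\lambda_v$ subject to $A+\diag(\lambda)$ being positive semidefinite, and this minimum is attained. The $\lambda_v$ are the diagonal entries of this matrix, so they are non-negative.
\end{proof}

\subsection{The exponent \texorpdfstring{$3/5$}{3/5}}\label{sec:warmup}

To show how the pieces fit together, we first recover the lower bound of~\cite{ABGLS,AGGYZ} for multidigraphs. Let $D$ be an acyclic multidigraph with vertices $1,\dots,n$ in this order, none of them isolated. Let $m$, $I$ and $G$ be as in Lemma~\ref{lem:two bounds}. By Lemma~\ref{lem:width}, the sum of $|u-v|$ over all edges $uv$ is at most $nI/2$. In particular, $nI/m\ge2$. Cut the order after every $\ell$th vertex, where $\ell=\lceil nI/m\rceil$, starting from a random offset. On average at most $nI/(2\ell)\le m/2$ edges join different blocks, and we fix an offset for which this bound holds.

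If $v$ lies in a block $B$ with $|B|\ge2$, let $\vx^v=\ve_v-\frac1{|B|}\sum_{u\in B}\ve_u$, where the $\ve_u$ are the standard basis vectors. Otherwise let $\vx^v=\ve_v$. Vectors from different blocks are orthogonal, and distinct vectors from the same block have normalized inner product at most $-1/\ell$. So~\eqref{eq:arcsin} gives $\sp(G)=\Omega(m^2/(nI))$.

On the other hand, a connected multigraph on $k$ vertices has surplus at least $(k-1)/4$ (see~\cite{PT}), and hence $\sp(G)\ge n/8$. Multiplying the two estimates yields
\begin{equation}\label{eq:half}
m=O\big(I^{1/2}\,\sp(G)\big).
\end{equation}
Together with Lemma~\ref{lem:two bounds}, this gives $\dsp(D)=\Omega(m^{3/5})$. The point of Theorem~\ref{thm:balanced} is that, without parallel edges, the square root in~\eqref{eq:half} can essentially be replaced by a cube root.

\subsection{Digraphs with small directed surplus}\label{sec:construction}

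Edge-disjoint unions of cliques are a standard source of graphs with small surplus. In an acyclic digraph, however, each clique is a transitive tournament, which is very unbalanced. We place every vertex in two cliques so that the two imbalances nearly cancel. We also let the cliques shrink slowly towards both ends of the order, which spreads the remaining imbalance thinly over the whole digraph.

\begin{prop}\label{prop:construction}
For every integer $k\ge2$ there is an acyclic digraph $D_k$ with $\Theta(k^7)$ edges and $\dsp(D_k)=O(k^5)$.
\end{prop}

\begin{proof}
The vertex set is the thin rhombus
\[
V=\{(i,j)\in\bZ^2:\ k|i-j|+|i+j|\le k^3\}.
\]
Row $i$ is the set of vertices with first coordinate $i$, and column $j$ is the set of those with second coordinate $j$. A \emph{line} is a non-empty row or column. Join any two vertices on a common line, and direct the edge towards the one with the larger coordinate sum. The resulting digraph $D_k$ is acyclic and has no parallel edges.

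Put $h_i=k^3-2|i|$. The point $(i,i+t)$ belongs to $V$ if $(k+1)|t|\le h_i$, and only if $(k-1)|t|\le h_i$. So row $i$ is non-empty exactly when $h_i\ge0$. In that case, by convexity, it has the form $\{(i,j):i-p_i\le j\le i+q_i\}$, where
\[
\Big\lfloor \frac{h_i}{k+1}\Big\rfloor\le p_i,q_i\le\frac{h_i}{k-1}.
\]
Hence $\beta_i=q_i-p_i$ satisfies $|\beta_i|\le 2k^3/(k^2-1)+1\le4k$. Since $V$ is invariant under swapping the coordinates, column $i$ is described by the same numbers $p_i,q_i$. There are $O(k^3)$ lines, each has $O(k^2)$ vertices, and each row with $|i|\le k^3/4$ spans $\Omega(k^4)$ edges. Thus $|V|=O(k^5)$ and $D_k$ has $\Theta(k^7)$ edges.

Within its row, the vertex $(i,j)$ has $i+q_i-j$ out-neighbours and $j-i+p_i$ in-neighbours. The difference is $2(i-j)+\beta_i$. Within its column the difference is $2(j-i)+\beta_j$. Therefore
\[
b_{(i,j)}=\beta_i+\beta_j.
\]
Let $x\in\{-1,1\}^V$. For a line $R$, write $x(R)=\sum_{v\in R}x_v$, and let $\beta_R=\beta_i$ if $R$ is row $i$ or column $i$. Every vertex lies on two lines and every edge on one, so $x^TAx=\sum_Rx(R)^2-2|V|$. It follows that
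\[
\ip bx-\frac12x^TAx=|V|+\sum_R\Big(\beta_R\,x(R)-\frac12x(R)^2\Big)\le|V|+\frac12\sum_R\beta_R^2=O(k^5),
\]
and we are done by~\eqref{eq:formula}.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:construction}, there is $\gamma>0$ such that for every sufficiently large $m$, some $D_k$ has between $\gamma m$ and $m$ edges and directed surplus $O(m^{5/7})$. Take this digraph and repeat with the number of edges still missing. When only $O(1)$ edges are missing, add them as a matching. The directed surplus is additive over disjoint unions, so $\dsp(m)\le O(1)+\sum_{i\ge0}O\big(((1-\gamma)^im)^{5/7}\big)=O(m^{5/7})$.
\end{proof}

Note that $I(D_k)=O(k|V|)=O(k^6)$. Also, $A+2\,\Id$ is positive semidefinite, so the underlying graph has $\sp^*\le|V|/2=O(k^5)$. Hence the exponent $1/3$ in Theorem~\ref{thm:balanced} cannot be lowered.

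\section{The lower bound}\label{sec:lower}

We begin by checking that Theorem~\ref{thm:balanced} completes the proof of our main result.

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:main}]
Let $D$ be an acyclic digraph with $m\ge2$ edges, imbalance $I$ and underlying graph $G$, and put $s=\dsp(D)$. Lemmas~\ref{lem:two bounds} and~\ref{lem:rounding} give $I\le4\sqrt{ms}$ and $\sp^*(G)=O(s\log m)$. By Theorem~\ref{thm:balanced}, either $m=O(\sqrt{ms})$, in which case $s=\Omega(m)$, or
\[
m^3=O\big(\sqrt{ms}\cdot s^3\log^3m\big).
\]
The latter rearranges to $s=\Omega\big(m^{5/7}/(\log m)^{6/7}\big)$.
\end{proof}

The proof of Theorem~\ref{thm:balanced} rests on two lemmas. The first finds an induced subdigraph which is still nearly balanced and has weak edge expansion. Throughout this section, $\delta=1/100$.

\begin{lemma}\label{lem:expander}
Let $D$ be an acyclic digraph with vertex set $V$, $m\ge1$ edges and imbalance $I$, and put $Q=400I/\delta$. Let $\kappa\ge1$, and let $\lambda_v\ge0$ for $v\in V$. Suppose that $I\le\delta m/8$ and $\kappa\lambda(V)\le\delta m/8$. Then there is $U\subset V$ such that $D'=D[U]$ has $m'\ge1$ edges and the following hold, with degrees and volumes taken in $D'$.
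\begin{enumerate}[label=\rm{(\roman*)}]
\item $I(D')\le\delta m'$ and $\lambda(U)\le\delta m'$.
\item $d(v)>\kappa\lambda_v/3$ for all $v\in U$.
\item $e(X,U\setminus X)\ge\frac{\delta}{42}(m'/Q)^{1/4}\,\vol(X)$ for all $X\subset U$ with $\vol(X)\le m'$.
\end{enumerate}
\end{lemma}

The second lemma is the heart of the argument, and concerns undirected graphs. It says that if a small diagonal shift makes $A$ positive semidefinite, then for any set $S$, the two ends of a typical edge have about the same proportion of their neighbours in $S$.

\begin{lemma}\label{lem:smooth}
Let $G$ be a graph with vertex set $V$ and no isolated vertices, and suppose that $A+\diag(\lambda)$ is positive semidefinite. Let $S\subset V$, and define
\[
f_v=\frac{d_S(v)+\lambda_v\mathbf 1_{v\in S}}{d(v)+\lambda_v}\qquad\text{and}\qquad\epsilon=\Big(\sum_{v\in V}\frac{\lambda_v^3}{d(v)^2}\Big)^{1/2}.
\]
Then
\[
\sum_{uv\in E(G)}(f_u-f_v)^2\le O(\epsilon)\sum_{v\in V}\big(d(v)+\lambda_v\big).
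\]
\end{lemma}

We postpone the proofs of the lemmas and first deduce the theorem. The idea is that in an expander, a function which changes little along edges is almost constant. Then $S$ sends many edges to its complement, and for an initial segment this is ruled out by Lemma~\ref{lem:width}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:balanced}]
We may assume $m\ge1$, so that $I\ge1$. Let $\lambda$ be given by Lemma~\ref{lem:dual}. Put $Q=400I/\delta$ and $\kappa=CQ^{1/3}$, where $C\ge3$ is a large absolute constant chosen below. If $I>\delta m/8$ or $\kappa\lambda(V)>\delta m/8$, then the assertion follows, since $\lambda(V)=4\,\sp^*(G)$.

Suppose that neither holds, and let $D'=D[U]$ be given by Lemma~\ref{lem:expander}. We work inside $D'$ and derive a contradiction. By (i) and Lemma~\ref{lem:width}, all degrees are at most $\delta m'$. So there is an initial segment $S$ of $U$ with
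\[
m'/2\le\vol(S)\le(1/2+\delta)m'.
\]
A principal submatrix of a positive semidefinite matrix is positive semidefinite, and $D'$ has no isolated vertices by (ii). Hence Lemma~\ref{lem:smooth} applies to the underlying graph of $D'$ and the set $S$. By (ii), we have $\sum_v(d(v)+\lambda_v)\le4m'$ and
\[
\epsilon^2\le\frac{27}{\kappa^3}\sum_{v\in U}d(v)=\frac{54\,m'}{C^3Q}.
\]
Therefore, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:variation}
\sum_{uv\in E(D')}|f_u-f_v|=O(\sqrt\epsilon\,m')=O\big(C^{-3/4}(m'/Q)^{1/4}m'\big),
\end{equation}
where the implicit constant does not depend on $C$.

Choose $a\in[0,1]$ such that both $\{v:f_v>a\}$ and $\{v:f_v<a\}$ have volume at most $m'$. Let $X_t=\{v:f_v>t\}$ for $t\ge a$ and $X_t=\{v:f_v<t\}$ for $t<a$. Property (iii) applies to each $X_t$, so
\[
\sum_{uv\in E(D')}|f_u-f_v|=\int_{\bR}e(X_t,U\setminus X_t)\,dt\ge\frac{\delta}{42}\Big(\frac{m'}Q\Big)^{1/4}\sum_{v\in U}d(v)|f_v-a|.
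\]
Comparing with~\eqref{eq:variation}, we can fix $C$ so that $\sum_vd(v)|f_v-a|\le\delta m'$. By the definition of $f$, we have $|d(v)f_v-d_S(v)|=\lambda_v|\mathbf 1_{v\in S}-f_v|\le\lambda_v$. Using (i), we obtain
\[
\sum_{v\in U}|d_S(v)-a\,d(v)|\le2\delta m'.
\]
Since $\sum_{v\in U}d_S(v)=\vol(S)$, this gives $2am'\le\vol(S)+2\delta m'$, and so $a\le1/3$. Since $\sum_{v\in S}d_S(v)=2e(S)$, it also gives $2e(S)\le a\,\vol(S)+2\delta m'$. Consequently,
\[
e(S,U\setminus S)=\vol(S)-2e(S)\ge m'/3-2\delta m'>\delta m'\ge I(D'),
\]
contradicting Lemma~\ref{lem:width}.
\end{proof}

\subsection{Finding an expanding induced subdigraph}

We take a minimal set on which a slightly concave potential is positive. This is in the spirit of the way in which Koml\'os and Szemer\'edi~\cite{KS} find expanders.

\begin{proof}[\bf Proof of Lemma~\ref{lem:expander}]
For $U\subset V$, write $I(U)=I(D[U])$ and
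\[
\Phi(U)=\delta\,e(U)\Big(1-\big(e(U)/Q\big)^{1/4}\Big)-I(U)-\kappa\lambda(U).
\]
Deleting an edge changes the imbalance by at most $2$. Hence, if $U$ is partitioned into sets $U_i$ and $r$ edges join different parts, then
\begin{equation}\label{eq:split}
\sum_iI(U_i)\le I(U)+2r.
\end{equation}

We first show that $\Phi$ takes a positive value. All degrees in $D$ are at most $I\le Q/16$. So we can greedily split $V$ into consecutive intervals $U_i$ whose volume in $D$ is at most $Q/8$ and, except possibly for the last one, at least $Q/16$. There are at most $32m/Q$ boundaries between intervals. By Lemma~\ref{lem:width}, the number $r$ of edges joining different intervals is at most $16mI/Q=\delta m/25$. As $e(U_i)\le Q/16$ for all $i$, we get from~\eqref{eq:split} that
\[
\sum_i\Phi(U_i)\ge\frac\delta2(m-r)-I-2r-\kappa\lambda(V)\ge\frac{\delta m}{4}-3r>0.
\]

Now let $U$ be an inclusion-minimal set with $\Phi(U)>0$, and put $m'=e(U)$. Then $m'\ge1$ and (i) holds. From here on, degrees and volumes refer to $D[U]$. Consider a partition of $U$ into non-empty sets $X$ and $Y$, and now write $r=e(X,Y)$. By minimality, $\Phi(X),\Phi(Y)\le0$. Using~\eqref{eq:split}, we find
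\begin{equation}\label{eq:minimal}
0\le-\Phi(X)<\Phi(U)-\Phi(X)-\Phi(Y)\le3r-\frac{\delta}{Q^{1/4}}\Big((m')^{5/4}-e(X)^{5/4}-e(Y)^{5/4}\Big).
\end{equation}
The last bracket is non-negative. For $X=\{v\}$ we have $-\Phi(X)=\kappa\lambda_v$ and $r=d(v)$, which proves (ii).

For (iii), let $X$ be non-empty with $\vol(X)=2e(X)+r\le m'$. Then $Y=U\setminus X$ is non-empty and $e(X)\le m'/2$. Since $1-2^{-1/4}\ge1/7$, the bracket in~\eqref{eq:minimal} is at least
\[
(m')^{1/4}\big(m'-2^{-1/4}e(X)-e(Y)\big)\ge(m')^{1/4}\big(r+e(X)/7\big)\ge(m')^{1/4}\,\vol(X)/14.
\]
Substituting this into~\eqref{eq:minimal} gives (iii).
\end{proof}

\subsection{The vector assignment}

It remains to prove Lemma~\ref{lem:smooth}. We represent $A+\diag(\lambda)$ as a Gram matrix and form two weighted covariance operators $\Gamma$ and $B$ from its vectors. Their failure to commute is measured by an antisymmetric operator $K$. We then assign a $3$-tensor to each vertex. In the squared norm of a weighted sum of these tensors, $K$ produces a negative term that only the diagonal entries $\lambda_v$ can compensate. So $K$ must be small, and this forces $f$ to change little along edges.

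\begin{proof}[\bf Proof of Lemma~\ref{lem:smooth}]
Let $M=A+\diag(\lambda)$. Its entries are non-negative, and since $G$ has no parallel edges,
\begin{equation}\label{eq:idempotent}
M_{uv}^2=M_{uv}\qquad\text{for all }u\ne v.
\end{equation}
Choose vectors $\vz^v$ with $\ip{\vz^u}{\vz^v}=M_{uv}$, and let $H$ be the real Euclidean space they span. Let $Z\colon\bR^V\to H$ be the map $Zg=\sum_vg_v\vz^v$, so that $Z^TZ=M$. Put $\alpha_v=1/(d(v)+\lambda_v)$ and $P=\diag(\alpha)M$. Then $P$ is a stochastic matrix and $f=P\mathbf 1_S$. Define symmetric operators on $H$ by
\[
\Gamma=\sum_v\alpha_v\,\vz^v(\vz^v)^T\qquad\text{and}\qquad B=\sum_v\alpha_vf_v\,\vz^v(\vz^v)^T.
\]
The operator $\Gamma=Z\,\diag(\alpha)Z^T$ is positive definite and satisfies $\Gamma Z=ZP$. Its eigenvalues are the non-zero eigenvalues of $P$, so $\|\Gamma\|\le1$. As $0\le f_v\le1$, both $B$ and $\Gamma-B$ are positive semidefinite.

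The decomposition in the first claim is an infinitesimal polar decomposition, familiar from Uhlmann's work on density operators~\cite{Uhl}. The norm bound is a standard Fourier argument for entrywise multipliers (see~\cite{Bha}).

\begin{claim}\label{cl:decomposition}
There are a symmetric operator $L$ and an antisymmetric operator $K$ on $H$ such that $B=L\Gamma+\Gamma K$ and $\|L\|,\|K\|=O(1)$.
\end{claim}

\begin{claimproof}
Work in an orthonormal basis in which $\Gamma$ is diagonal, with entries $\theta_i>0$, and set
\[
L_{ij}=\frac{\theta_i+\theta_j}{\theta_i^2+\theta_j^2}\,B_{ij},\qquad K_{ij}=\frac{\theta_i-\theta_j}{\theta_i^2+\theta_j^2}\,B_{ij}.
\]
Then $L$ is symmetric, $K$ is antisymmetric, and $L_{ij}\theta_j+\theta_iK_{ij}=B_{ij}$.

The operator $F=\Gamma^{-1/2}B\Gamma^{-1/2}$ has norm at most $1$. With $t_{ij}=\log\theta_i-\log\theta_j$, we have $L_{ij}=\varphi(t_{ij})F_{ij}$ and $K_{ij}=\psi(t_{ij})F_{ij}$, where
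\[
\varphi(t)=\frac{\cosh(t/2)}{\cosh t},\qquad\psi(t)=\frac{\sinh(t/2)}{\cosh t}.
\]
These functions are smooth, and they decay exponentially together with all their derivatives. Hence $\varphi(t)=\int_\bR\hat\varphi(\xi)e^{\mathrm i\xi t}\,d\xi$ for an integrable function $\hat\varphi$, and so
\[
L=\int_\bR\hat\varphi(\xi)\,\Gamma^{\mathrm i\xi}F\,\Gamma^{-\mathrm i\xi}\,d\xi.
\]
The matrices $\Gamma^{\mathrm i\xi}$ are unitary, which gives $\|L\|\le\int|\hat\varphi|=O(1)$. The same argument with $\psi$ bounds $\|K\|$.
\end{claimproof}

Let $q=\|\Gamma K\|_F^2$.

\begin{claim}\label{cl:gain}
$q=O(\epsilon^2)$.
\end{claim}

\begin{claimproof}
Put $\vw^v=f_v\vz^v-L\vz^v$ and $\vy^v=K^T\vz^v$. By Claim~\ref{cl:decomposition}, we have $\|\vw^v\|^2,\|\vy^v\|^2=O(\lambda_v)$ and
\[
\sum_v\alpha_v\,\vw^v(\vz^v)^T=B-L\Gamma=\Gamma K=\sum_v\alpha_v\,\vz^v(\vy^v)^T.
\]
Write $\omega_{uv}=\ip{\vz^u}{\vy^v}$, and note that $\omega_{vu}=-\omega_{uv}$. Below, sums over $u,v$ run over all ordered pairs, including those with $u=v$. Taking Frobenius inner products of the two expressions for $\Gamma K$ with themselves and with each other, we obtain
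\begin{equation}\label{eq:three}
q=\sum_{u,v}\alpha_u\alpha_vM_{uv}\ip{\vw^u}{\vw^v}
=\sum_{u,v}\alpha_u\alpha_vM_{uv}\ip{\vy^u}{\vy^v}
=\sum_{u,v}\alpha_u\alpha_v\ip{\vw^u}{\vz^v}\,\omega_{uv}.
\end{equation}

Assign to each vertex $v$ the tensor
\[
\vx^v=\vw^v\otimes\vz^v\otimes\vz^v-\vz^v\otimes\vy^v\otimes\vz^v-\vz^v\otimes\vz^v\otimes\vy^v,
\]
and write $\sum_v\alpha_v\vx^v=W-Y_1-Y_2$ according to the three terms. We estimate all inner products between $W$, $Y_1$ and $Y_2$.

By~\eqref{eq:idempotent} and the first formula in~\eqref{eq:three},
\[
\|W\|^2=\sum_{u,v}\alpha_u\alpha_vM_{uv}^2\ip{\vw^u}{\vw^v}=q+\sum_v\alpha_v^2(\lambda_v^2-\lambda_v)\|\vw^v\|^2\le q+O(\epsilon^2).
\]
In the same way, the second formula in~\eqref{eq:three} gives $\|Y_1\|^2=\|Y_2\|^2\le q+O(\epsilon^2)$. Since the entries of $M$ are non-negative,
\[
\ip{Y_1}{Y_2}=\sum_{u,v}\alpha_u\alpha_vM_{uv}\,\omega_{vu}\omega_{uv}=-\sum_{u,v}\alpha_u\alpha_vM_{uv}\,\omega_{uv}^2\le0.
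\]
Finally, $\ip{\vw^u}{\vz^v}=f_uM_{uv}-\ip{L\vz^u}{\vz^v}$. The last term is symmetric in $u$ and $v$, so it contributes nothing when summed against an antisymmetric array. Using this in the second and fourth steps below, we get
\begin{align*}
\ip W{Y_1}&=\sum_{u,v}\alpha_u\alpha_v\ip{\vw^u}{\vz^v}\,\omega_{uv}M_{uv}
=\sum_{u,v}\alpha_u\alpha_vf_uM_{uv}^2\,\omega_{uv}\\
&=\sum_{u,v}\alpha_u\alpha_vf_uM_{uv}\,\omega_{uv}
=\sum_{u,v}\alpha_u\alpha_v\ip{\vw^u}{\vz^v}\,\omega_{uv}=q.
\end{align*}
Here the third step uses~\eqref{eq:idempotent} and $\omega_{vv}=0$, and the last step is the third formula in~\eqref{eq:three}. Exchanging the last two tensor factors shows that $\ip W{Y_2}=q$ as well. Altogether,
\[
0\le\|W-Y_1-Y_2\|^2\le3q+O(\epsilon^2)-4q,
\]
which is the claim.
\end{claimproof}

To finish, let $\vs=\sum_v\vz^v$. Then $\ip{\vz^v}{\vs}=1/\alpha_v$, and therefore
\[
\Gamma\vs=\vs,\qquad B\vs=Zf,\qquad\|\vs\|^2=\sum_v\big(d(v)+\lambda_v\big).
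\]
The identity $B=L\Gamma+\Gamma K$ and its transpose $B=\Gamma L-K\Gamma$ give $B\vs=L\vs+\Gamma K\vs$ and $B\vs=\Gamma L\vs-K\vs$. Applying $\Gamma$ to the first equation and subtracting the second, we find
\[
Z(Pf-f)=(\Gamma-\Id)B\vs=(\Gamma^2+\Id)K\vs.
\]
Now $\|K\vs\|=\|K\Gamma\vs\|\le\sqrt q\,\|\vs\|$, because $K\Gamma=-(\Gamma K)^T$. Hence $\|Z(f-Pf)\|\le2\sqrt q\,\|\vs\|$. Moreover, $\|Z\mathbf 1_S\|\le\|\vs\|$ as $M$ has non-negative entries. Since $(M\mathbf 1_S)_v=f_v/\alpha_v$, we conclude that
\[
\sum_{uv\in E(G)}(f_u-f_v)^2=\sum_v\frac{f_v}{\alpha_v}\big(f_v-(Pf)_v\big)=\ip{Z\mathbf 1_S}{Z(f-Pf)}\le2\sqrt q\,\|\vs\|^2.
\]
The lemma now follows from Claim~\ref{cl:gain}.
\end{proof}

\section{Parallel edges}\label{sec:multi}

For Theorem~\ref{thm:multi}, we start from a translation-invariant multidigraph on $\bZ$, which is acyclic and perfectly balanced. We make it finite by thinning out the vertices gradually. The edge multiplicities come from the following result of Belov and Konyagin. (Its relation to Chowla's cosine problem is discussed by Bedert~\cite{Bed}.)

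\begin{theorem}[\cite{BK}]\label{thm:BK}
For every $\ell\ge3$ there are integers $a_1\ge a_2\ge\dots\ge a_\ell\ge1$ and a number $a_0=O(\log^3\ell)$ such that $a_0+\sum_{t=1}^\ell a_t\cos(t\theta)\ge0$ for all real $\theta$.
\end{theorem}

Integrating this polynomial against $1-\cos\theta$ shows that $a_1\le2a_0$. Call two functions $g,h\colon\bZ\to\bR$ \emph{close} if their sums over every finite interval differ by at most $4$. Since the $a_t$ are monotone, summation by parts shows that close functions satisfy
\begin{equation}\label{eq:abel}
\sum_{t=1}^\ell a_t\,g(u\pm t)=\sum_{t=1}^\ell a_t\,h(u\pm t)+O(a_0)
\end{equation}
for all $u\in\bZ$ and either choice of sign.

\begin{proof}[\bf Proof of Theorem~\ref{thm:multi}]
Let $k$ be a large integer, put $\ell=k^2$ and $N=k^3$, and take $a_0,\dots,a_\ell$ from Theorem~\ref{thm:BK}. Define $\rho(u)=\max\{0,1-|u|/N\}$. Let $V$ be the set of integers $u$ with $\lfloor\sum_{v\le u}\rho(v)\rfloor>\lfloor\sum_{v<u}\rho(v)\rfloor$. Then $V\subset(-N,N)$, and the sums of $\mathbf 1_V$ and $\rho$ over any interval differ by at most $1$.

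Let $D$ be the multidigraph on $V$ with $a_{v-u}$ edges from $u$ to $v$ whenever $1\le v-u\le\ell$. It is acyclic. Each of the $\Omega(N)$ vertices with $|u|\le N/2$ has $\Omega(\ell)$ out-neighbours, so $D$ has $m=\Omega(k^5)$ edges. It therefore suffices to show that $\dsp(D)=O(a_0k^3)$.

For every $g\in\bR^V$, Theorem~\ref{thm:BK} gives
\begin{equation}\label{eq:toeplitz}
g^TAg=\frac1{\pi}\int_0^{2\pi}\Big|\sum_{u\in V}g_ue^{\mathrm iu\theta}\Big|^2\sum_{t=1}^\ell a_t\cos(t\theta)\,d\theta\ge-2a_0\|g\|^2.
\end{equation}
In order to complete the square in~\eqref{eq:formula}, we look for a small vector $y$ with $Ay$ near $b$. Put
\[
\gamma=\frac{\sum_{t=1}^\ell ta_t}{N\sum_{t=1}^\ell a_t}\le\frac1k,
\]
and let $\sigma(v)=-\gamma\,\sgn(v)$ for $|v|\le N-2\ell$ and $\sigma(v)=0$ otherwise. If $|v|\le N-2\ell$, then $\rho\ge1/k$ on $[v,v+2k)$, so this interval contains an element of $V$. Move the mass $\sigma(v)$ to the first such element. Doing this for all such $v$ produces a function $y$ supported on $V$. It is close to $\sigma$, and it satisfies $|y_u|\le2$ for all $u$ and $\sum_u|y_u|\le2k^2$.

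By~\eqref{eq:abel}, for every $u\in V$ we have
\begin{align*}
b_u&=\sum_{t=1}^\ell a_t\big(\rho(u+t)-\rho(u-t)\big)+O(a_0),\\
(Ay)_u&=\sum_{t=1}^\ell a_t\big(\sigma(u+t)+\sigma(u-t)\big)+O(a_0).
\end{align*}
Both sums on the right are always $O(a_0\ell/k)=O(a_0k)$. If $\ell<|u|\le N-3\ell$, then both are equal to $-2\,\sgn(u)\sum_tta_t/N$. Only $O(\ell)$ vertices lie outside this range. Hence
\[
\sum_{u\in V}|b_u-(Ay)_u|=O(a_0N+a_0k\ell)=O(a_0k^3)\qquad\text{and}\qquad |y^TAy|=O(k^2\cdot a_0k)=O(a_0k^3).
\]
Now let $x\in\{-1,1\}^V$. Then $\|x-y\|^2=O(N)$, so~\eqref{eq:toeplitz} yields
\[
\ip bx-\frac12x^TAx=\ip{b-Ay}x+\frac12y^TAy-\frac12(x-y)^TA(x-y)\le O(a_0k^3).
\]
By~\eqref{eq:formula}, $\dsp(D)=O(k^3\log^3k)=O(m^{3/5}\log^3m)$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item We have shown that $\dsp(m)=m^{5/7+o(1)}$, and we expect that $\dsp(m)=\Theta(m^{5/7})$. The logarithm in Theorem~\ref{thm:main} is lost only in Lemma~\ref{lem:rounding}. To remove it, it would suffice to prove Theorem~\ref{thm:balanced} with $\sp(G)$ in place of $\sp^*(G)$.

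\item For multidigraphs, the bounds in Section~\ref{sec:warmup} and Theorem~\ref{thm:multi} differ by a factor of $\log^3m$, which comes from Theorem~\ref{thm:BK}. We do not know whether some unbounded factor is needed here.

\item Lemma~\ref{lem:smooth} makes no assumption on density or regularity, and may be useful elsewhere. For a $d$-regular graph on $n$ vertices with least eigenvalue $-\lambda$, it gives information as soon as $\lambda^3$ is much smaller than $d^2/n$. It is tight for the line graph of $K_{2k,2k}$, with $S$ the union of $k$ rows. It would be interesting to know whether it can also be tight when $\lambda$ is large.
\end{itemize}

\end{document}
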